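# A short proof of Banos's theorem on Monge–Ampère equations and generalized complex geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banos attached a generalized complex structure to every two-dimensional symplectic Monge–Ampère equation of divergent type. He showed that its pluriharmonic functions are the generating functions of conservation laws. In the primitive case he also encoded conservation laws as $\bar\partial$-closed forms. We give a short, self-contained proof in which complex conjugation replaces the tensor and Clifford computations. The proof does not need the primitivity hypothesis. With a twisted differential, it does not need divergent type either.

## 1. The theorem

Let $M=T^*\mathbb R^2$, with $\Omega=dq_1\wedge dp_1+dq_2\wedge dp_2$. Sections 1–3 apply equally to any contractible symplectic 4-manifold.

A real 2-form $\omega$ on $M$ defines the Monge–Ampère equation $\Delta_\omega(u)=(du)^*\omega=0$; see [L]. Adding a multiple $\mu\Omega$ to $\omega$, with $\mu$ a function, does not change the equation. We write
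$$\omega=\omega_0+\lambda\Omega,$$
where $\omega_0$ is *primitive*, meaning $\omega_0\wedge\Omega=0$.

Darboux coordinates show that $\beta\mapsto\beta\wedge\Omega$ is an isomorphism from 1-forms to 3-forms. Its inverse $\bot$ is contraction with the bivector dual to $\Omega$. The equation is of *divergent type* if $d\bot d\omega=0$.

As in [B1], a real function $f$ is a *generating function*, with real *conjugate* $g$, if $f\omega+g\Omega=d\alpha$ for some 1-form $\alpha$, the *conservation law*. By the Poincaré lemma this means
$$d(f\omega+g\Omega)=0 .$$

Equip $T\oplus T^*$ with the pairing $(X+\xi,Y+\eta)=\frac12(\xi(Y)+\eta(X))$. It acts on forms by $(X+\xi)\cdot\varphi=\iota_X\varphi+\xi\wedge\varphi$. Put
$$\Theta=\omega-i\Omega,\qquad \Phi=e^{\Theta}=1+\Theta+\tfrac12\Theta^2,\qquad E=\{X-\iota_X\Theta: X\in T_{\mathbb C}\}.$$
The bundle $E$ is isotropic and annihilates $\Phi$. Also $E\cap\bar E=0$, because $\Omega$ is nondegenerate. So there is an almost generalized complex structure $\mathbb J$ equal to $i$ on $E$ and to $-i$ on $\bar E$.

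This is the structure used in [B1]. There it is written, with $\omega=\Omega(A\cdot,\cdot)$, as the real matrix
$$\begin{pmatrix}A&\Omega^{-1}\\-\Omega(1+A^2)&-A^*\end{pmatrix}.$$
Since $A^*\Omega=\Omega A$, this matrix multiplies $X-\iota_X\Theta=X+\Omega(i-A)X$ by $i$. We shall not need the matrix again.

Gualtieri's decomposition of complex forms [G] has the summands
$$U_k=\Lambda^{2-k}\bar E\cdot\Phi,\qquad -2\le k\le2 .$$
Let $\pi_k$ be the projections, and set $U_k=0$ for $|k|>2$. Following [B1], on sections of $U_k$ we define
$$\bar\partial=\pi_{k+1}d,\qquad \partial=\pi_{k-1}d .$$
These operators extend additively to all forms, including functions.

**Theorem.** *Let $\Delta_\omega=0$ be of divergent type.*

**(A)** *The representative $\omega$ can be chosen closed, and then $\mathbb J$ is integrable.*

*For any such choice the following hold.*

**(B)** *A real function $f$ is a generating function if and only if $\partial\bar\partial f=0$.*

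**(C)** *The forms $U=\omega_0\wedge\Phi$ and $V=(1+i\Omega)\wedge\Phi$ are real sections of $U_0$. A real function $f$ is a generating function with conjugate $g$ if and only if*
$$\bar\partial\big(fU+i(g+\lambda f)V\big)=0 .$$

## 2. Previous work and what is new

Parts (A) and (B) are Propositions 1 and 5 of Banos [B1]. Part (B) is the result he states as a theorem in the survey [B2]. Part (C) for $\lambda=0$ is Proposition 6 of [B1], up to a sign convention explained at the end of Section 3. The structure in (A) is studied further in [KR] and [S]. I know of no published proof of (B) or (C) other than Banos's.

His argument has four stages.

1. It quotes Crainic's integrability theorem for Hitchin pairs [Cr]. It also quotes Gualtieri's results that $d=\partial+\bar\partial$ and that the $U_k$ are the eigenspaces of the spin action of $\mathbb J$.
2. It introduces a tensor $B$, proves $\alpha\wedge\omega=B^*\alpha\wedge\Omega$, and characterizes generating functions by $dBdf=0$.
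3. For (B), it decomposes $df$ explicitly and computes $\mathbb J\,df=Bdf+(B^2+1)df\wedge\Omega$. It then checks that the second term imposes no further condition.
4. For (C), it determines $U_0$ by a Clifford computation, finds the real elements of $U_0$, and makes another computation with $d^{\mathbb J}=[d,\mathbb J]$.

Another possible route is to transport Cavalcanti's explicit description of $U_k$, $\partial$ and $\bar\partial$ on a symplectic manifold [Ca] by $e^\omega$. That route requires proving his description first.

The proof below uses none of these results as an input. It needs no tensor $B$, no action of $\mathbb J$ on forms, no $d^{\mathbb J}$, no projection formula and no description of $U_0$. Two observations replace them:

- The form $f\omega+g\Omega$ is the degree-two part of $\operatorname{Re}\big((f+ig)\Phi\big)$.
- A real or purely imaginary element of $U_2\oplus U_0$ lies in $U_0$.

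The new contributions are this proof of (B) and (C), the case $\lambda\ne0$ of (C), and the two propositions of Section 4. The linear algebra in §3.1 is standard [H, G], as is the bracket identity in §3.2 [Co]. Both are proved here, so the only outside tools are Cartan calculus and the Poincaré lemma.

## 3. The proof

### 3.1. The grading

We first check that the decomposition in the statement exists, with its usual properties:
$$\Lambda T^*_{\mathbb C}=\bigoplus_kU_k,\qquad E\cdot U_k\subset U_{k+1},\qquad \bar E\cdot U_k\subset U_{k-1},\qquad \overline{U_k}=U_{-k}.\tag{1}$$

The action on forms satisfies $vw+wv=2(v,w)$, and $E\cdot\Phi=0$. Hence, under the map
$$\Lambda\bar E\to\Lambda T^*_{\mathbb C},\qquad c\mapsto c\cdot\Phi,$$
the action of $\bar E$ corresponds to exterior multiplication, and that of $E\cong\bar E^*$ to contraction. The kernel is stable under all contractions and does not contain $1$, so it is zero. Both spaces have dimension 16, which gives the first three claims.

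The form $\bar\Phi$ is killed by $\bar E$, so it lies in $U_{-2}$. Therefore $\overline{U_k}=\Lambda^{2-k}E\cdot\bar\Phi\subset U_{-k}$, and equality follows by symmetry. This proves (1).

Since $\Phi$ is even, the odd forms are $U_1\oplus U_{-1}$.

### 3.2. Proof of (A)

The 1-form $\bot d\omega$ is closed, so it equals $-d\mu$ for some function $\mu$. Then $d(\omega+\mu\Omega)=0$, and we replace $\omega$ by $\omega+\mu\Omega$.

The Courant bracket is
$$[X+\xi,Y+\eta]=[X,Y]+L_X\eta-L_Y\xi-\tfrac12d(\iota_X\eta-\iota_Y\xi).$$
Cartan's formulas give
$$\begin{aligned}[X-\iota_X\Theta,\,Y-\iota_Y\Theta]&=[X,Y]-L_X\iota_Y\Theta+\iota_Yd\iota_X\Theta\\&=[X,Y]-\iota_{[X,Y]}\Theta-\iota_Y\iota_Xd\Theta .\end{aligned}\tag{2}$$
As $d\Theta=0$, both $E$ and $\bar E$ are involutive. ∎

From now on $\omega$ is closed, so $d(\gamma\wedge\Phi)=d\gamma\wedge\Phi$ for every form $\gamma$.

### 3.3. A lemma

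**Lemma.**

(a) *We have $U_1=T^*_{\mathbb C}\wedge\Phi$. Every real odd form equals $\operatorname{Re}(\zeta\wedge\Phi)$ for exactly one complex 1-form $\zeta$.*

(b) *If $\gamma$ is the sum of a function and a 2-form, then $\gamma\wedge\Phi\in U_2\oplus U_0$. If moreover $\gamma\wedge\Phi$ is real or purely imaginary, it lies in $U_0$.*

(c) *We have $d=\partial+\bar\partial$. Hence $\partial^2=0$ and $\partial\bar\partial=-\bar\partial\partial$.*

*Proof.* Since $T^*_{\mathbb C}\subset E\oplus\bar E$, wedging with a 1-form maps $U_k$ into $U_{k+1}\oplus U_{k-1}$.

(a) It follows that $\zeta\mapsto\zeta\wedge\Phi$ maps $T^*_{\mathbb C}$ into $U_1$. This map is injective, and both spaces have dimension 4. A real odd form is uniquely the sum of an element of $U_1$ and its conjugate.

(b) Wedging twice gives the first claim. A real or purely imaginary element of $U_2\oplus U_0$ also lies in the conjugate space $U_{-2}\oplus U_0$, so it lies in $U_0$.

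(c) We must show that $d$ maps sections of $U_k$ into $U_{k+1}\oplus U_{k-1}$. For $k=2$, use $d(h\Phi)=dh\wedge\Phi$ and (a). For $k=1$, use $d(\zeta\wedge\Phi)=d\zeta\wedge\Phi$ and (b). Negative $k$ follow by conjugation, and $k=0$ by parity. The remaining identities are components of $d^2=0$. ∎

### 3.4. Proof of (B)

For real functions $f$ and $g$,
$$\operatorname{Re}\big((f+ig)\Phi\big)=f+(f\omega+g\Omega)+(\text{a 4-form}).$$
Differentiating gives
$$\operatorname{Re}\big(d(f+ig)\wedge\Phi\big)=df+d(f\omega+g\Omega).\tag{3}$$

By (a), we can write $df=\operatorname{Re}\psi$ with $\psi=\zeta\wedge\Phi$ for a unique $\zeta$. The degree-one part says $\operatorname{Re}\zeta=df$. By (3) and uniqueness, $f$ is a generating function with conjugate $g$ exactly when $\zeta=d(f+ig)$. So $f$ is a generating function if and only if $d\zeta=0$.

Since $\operatorname{Re}d\psi=d(df)=0$, the form $d\psi=d\zeta\wedge\Phi$ is purely imaginary. By (b), $d\psi=-d\bar\psi$ lies in $U_0$. Thus $\partial\psi=d\psi$ and $\partial\bar\psi=0$, and
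$$\partial\bar\partial f=\partial\,df=\tfrac12\,d\zeta\wedge\Phi .\tag{4}$$
This also vanishes if and only if $d\zeta=0$. ∎

### 3.5. Proof of (C)

The forms
$$U=\omega_0+\omega_0\wedge\omega,\qquad V=e^\omega\wedge(1+i\Omega)\wedge e^{-i\Omega}=e^\omega\wedge\big(1+\tfrac12\Omega^2\big)$$
are real. By (b) they lie in $U_0$.

Put $b=g+\lambda f$, $F=fU+ibV$ and $\eta=f\omega+g\Omega=f\omega_0+b\Omega$. Modulo 4-forms we have $U\equiv\omega_0$ and $V\equiv\bar\Phi-i\Omega$, so $F\equiv\eta+ib\bar\Phi$. Hence
$$dF=d\eta+i\,db\wedge\bar\Phi .\tag{5}$$
The last term lies in $U_{-1}$, so $\bar\partial F=\pi_1d\eta$. The form $d\eta$ is real and odd, so it vanishes if and only if $\pi_1d\eta$ does. ∎

This completes the proof of the theorem.

**The sign in (C).** For $\lambda=0$, [B1] prints $fU-igV$. The proof there uses $d^{\mathbb J}=-i(\partial-\bar\partial)$. That formula belongs to the convention in which $\bar\partial$ lowers $k$, whereas the definition in [B1] has $\bar\partial$ raise $k$.

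Conjugating (C) shows that the lowering operator kills $fU-igV$ exactly when $f$ is a generating function with conjugate $g$. So (C) covers both conventions.

With the raising convention the plus sign is necessary. For the Laplace equation, take $\omega=dq_1\wedge dp_2-dq_2\wedge dp_1$, $f=q_1$ and $g=-q_2$. Then $d\eta=0$, and the conjugate of (5) gives $d(fU-igV)=i\,dq_2\wedge\Phi$, a nonzero section of $U_1$.

## 4. Two by-products

Nothing in this section is needed for the theorem.

### 4.1. Equations that are not of divergent type

Let $\omega$ be any real 2-form. By (2), $E$ is involutive for the twisted Courant bracket [SW] obtained by adding the term $\iota_Y\iota_Xd\omega$. The corresponding differential is
$$D\varphi=d\varphi-d\omega\wedge\varphi .$$

**Proposition 1.** *Define $\partial$ and $\bar\partial$ using $D$ in place of $d$. Then (B) and (C) hold for every real 2-form $\omega$.*

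*Proof.* The operator $D=e^{\omega}\,d\,e^{-\omega}$ is real and odd, and $D^2=0$. It satisfies $D(\gamma\wedge\Phi)=d\gamma\wedge\Phi$ for every form $\gamma$. It agrees with $d$ on forms of degree at least 2, and the degree-one part of $Df$ is $df$. These are the only properties of the differential used in §§3.3–3.5.

Explicitly, write $Df=\operatorname{Re}(\zeta\wedge\Phi)$. Then $\operatorname{Re}\zeta=df$, and (3)–(5) become
$$\operatorname{Re}\big(d(f+ig)\wedge\Phi\big)=Df+d(f\omega+g\Omega),$$
$$\partial\bar\partial f=\tfrac12\,d\zeta\wedge\Phi,\qquad DF=d\eta+i\,db\wedge\bar\Phi .$$
The conclusions follow as before. ∎

In particular, an equation is of divergent type exactly when the constant function $1$ is pluriharmonic for $D$.

### 4.2. A question of Banos

Return to closed $\omega$ on $T^*\mathbb R^2$, and let $f_0=\pi_0f$. Assuming the $\partial\bar\partial$-lemma, Banos shows that if $f$ is a generating function, then $f_0$ is the real part of a $\bar\partial$-closed section of $U_0$. He asks whether that lemma always holds locally.

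In its full form it does not. If $d\tau=\Omega$, then $d(\tau\wedge\Phi)=i\Phi-iV$. So the closed form $\Phi$ equals $\bar\partial(-i\tau\wedge\Phi)$. It is not $\partial\bar\partial$-exact on any nonempty open set, because the image of $\partial$ has no $U_2$-component.

The conclusion Banos wanted nevertheless holds unconditionally.

**Proposition 2.** *A real function $f$ is a generating function if and only if $f_0$ is the real part of a $\bar\partial$-closed section of $U_0$.*

*Proof.* The operator $\partial\bar\partial$ preserves the grading, and §3.4 shows that $\partial\bar\partial f\in U_0$. Hence $\partial\bar\partial f=\partial\bar\partial f_0$.

Suppose $f_0=\operatorname{Re}F$ with $\bar\partial F=0$. Then $\partial\bar F=0$, so $\partial\bar\partial f_0=0$, and (B) applies.

Conversely, let $f$ have conjugate $g$. Write $f=f_0+\operatorname{Re}(h\Phi)$ with $h$ a complex function, and put $w=f+ig-h$. By (3),
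$$df_0=\operatorname{Re}(dw\wedge\Phi).$$
Write $iw=s+it$ with $s,t$ real, and choose a real function $v$ with $\partial v/\partial q_1=2t$. The form $\theta=t\Omega-dv\wedge dp_1$ is primitive, so $\theta\wedge\Phi$ is real. By (b), $G=sV+\theta\wedge\Phi$ is a real section of $U_0$. Moreover
$$dG=ds\wedge(1+\omega)+dt\wedge\Omega=\operatorname{Re}(i\,dw\wedge\Phi).$$
Therefore $d(f_0+iG)=d\bar w\wedge\bar\Phi$ lies in $U_{-1}$, which means $\bar\partial(f_0+iG)=0$. ∎
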